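\documentclass[aps,amsmath,amssymb,twocolumn]{revtex4}

\begin{document}

\title{Exact self-interactions of line sources in the space-time of a
scalar-tensor cosmic string}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain the electric and magnetic self-forces on a thin wire parallel to a
static scalar-tensor cosmic string, to all orders in the gravitational field
and for an arbitrary regular core. The two forces, per unit squared source,
are opposite everywhere outside the string if and only if its core is boost
invariant. In a metric theory they obey an exact sum rule for every core.
There is no forbidden region. For a boost-invariant string with dominant
energy in such a theory, the dilaton cannot invert the forces if its coupling
satisfies $\alpha^2\le1$, and this threshold is sharp.
\end{abstract}

\maketitle

\section{Introduction}

A charge held at rest in a curved space-time is acted upon by its own
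field~\cite{dewitt,vilenkin}. Linet~\cite{linet} and Smith~\cite{smith}
showed that this happens even in the locally flat geometry of a cosmic
string, and Bezerra de Mello {\it et al.}~\cite{bezerra} obtained the
corresponding forces on a charged wire and on a current. Grats and
Garcia~\cite{grats} and Bezerra de Mello, Bezerra and Grats~\cite{multi}
treated the product of a Minkowski plane with a curved surface. For point
charges, cores of finite size were studied in Refs.~\cite{allen,khus}, and
general cylindrical fields, at first order in the gravitational constant, in
Ref.~\cite{boisseau}. A general theory of self-forces on static extended
bodies was given by Harte, Flanagan and Taylor~\cite{harte}.

Unified theories suggest that gravity has a scalar component, which may also
couple directly to light~\cite{polyakov}. A string is a source of this
dilaton, so that its exterior is no longer
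flat~\cite{gundlach,guimaraes,gregory}. Costa, Oliveira, Guimar\~aes and
Moraes~\cite{costa} applied the method of Ref.~\cite{grats} to the linearized
metric of an infinitely thin, boost-invariant string of this kind. For a wire
with charge density $\lambda$ and current $I$, they found the forces per unit
length
\begin{eqnarray}
\frac{F_{ele}}{\lambda^2}&=&-\frac{F_{mag}}{I^2}\nonumber\\
&=&\frac1R\left[\frac1\beta-1-
\frac{4G_0\mu\alpha^2}{1+8G_0\mu\alpha^2\ln(R/R_c)}\right],\quad
\label{old}
\end{eqnarray}
where $\beta^2=1-8G_0\mu$. They inferred a forbidden region bounded by the
pole of this expression, an inversion of the forces at its zero, and a
dilaton effect resembling a difference between the energy and the tension of
the string.

Our aim is to solve this problem without the weak-field approximation, the
thin core or boost invariance, and allowing a dilaton-photon coupling. The
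field equation of the wire then contains a variable coefficient which no
conformal map removes, so that the methods of Refs.~\cite{grats,multi,costa}
do not apply. We construct its Green function directly and compute the
Lorentz force on a wire of small but finite section. To our knowledge, the
resulting forces (\ref{Fe}) and (\ref{Fm}), and the consequences we draw from
them, are new.

The paper is arranged as follows. In Section II we derive the self-energy and
the self-forces, compare the electric force with the magnetic one, and
determine their dependence on the core and their sign. Section III collects
the results.

\section{The self-energy and the self-force on a thin wire}

\subsection{The space-time}

We use Gaussian units with $c=1$. The Einstein-frame equations
are~\cite{guimaraes}
\begin{eqnarray}
R^*_{\mu\nu}&=&2\partial_\mu\phi\,\partial_\nu\phi
+8\pi G\left(T^*_{\mu\nu}-\tfrac12T^*g^*_{\mu\nu}\right),\nonumber\\
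\Box_*\phi&=&-4\pi G\alpha T^* .\label{field}
\end{eqnarray}
Matter couples to the physical metric $g=A^2(\phi)g^*$, and
$\alpha=d\ln A/d\phi$. The field of the wire is a test field with Lagrangian
$-B(\phi)F_{\mu\nu}F^{\mu\nu}/16\pi$, and we put
$\kappa=\frac12d\ln B/d\phi$. Metric theories, such as that of
Ref.~\cite{costa}, have $B=1$. We take $A$ and $B$ smooth and positive, with
$\alpha$, $\kappa$ and $d\kappa/d\phi$ growing at most polynomially in $\phi$.

The line element of a static straight string is
\begin{eqnarray}
ds^2&=&A^2(\phi)\big[-e^{2m-2h}dt^2+e^{2m+2h}dz^2\nonumber\\
&&\qquad\quad+\,dr^2+L^2d\varphi^2\big],\label{metric}
\end{eqnarray}
where $m,h,L,\phi$ depend on $r$, and $L>0$ for $0<r<\infty$. A prime
denotes $d/dr$. The axis is regular: $L=m=m'=h'=\phi'=0$ and $L'=1$ at $r=0$.
In the order $(t,z,r,\varphi)$, the source is
$T^{*\mu}{}_\nu={\rm diag}(-\epsilon,-\tau,p_r,p_\varphi)$. It is bounded and
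piecewise continuous, vanishes for $r>r_c$, and has no electromagnetic
interaction. Writing
\begin{equation}
V=e^{2m}L,\qquad {\cal T}=-T^*=\epsilon+\tau-p_r-p_\varphi ,
\end{equation}
we find from (\ref{field})
\begin{eqnarray}
(Vm')'&=&4\pi GV(p_r+p_\varphi),\label{em}\\
(Vh')'&=&-4\pi GV(\epsilon-\tau),\label{eh}\\
(V\phi')'&=&4\pi GV\alpha{\cal T},\label{ephi}\\
(e^{2m}L')'&=&-4\pi GV({\cal T}+2p_\varphi),\label{eL}\\
m'^2+2m'L'/L&=&h'^2+\phi'^2+8\pi Gp_r .\label{con}
\end{eqnarray}
By (\ref{eh}), $h$ is constant exactly when $\epsilon=\tau$ throughout the
core. We then call the string boost invariant.

Outside the core $Vm'$, $Vh'$, $V\phi'$ and $V'=e^{2m}L'+2Vm'$ are constant,
and $V'\ge0$ because $V$ stays positive. There Eq.~(\ref{con}) reads
$2m'V'/V=3m'^2+h'^2+\phi'^2$. Hence
\begin{equation}
X\equiv Vm'\ge0\qquad(r\ge r_c).\label{Xpos}
\end{equation}
In particular, $L$ grows at most linearly.

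We now change to the variable $x=\int dr/L$, which therefore covers the whole
real line, and denote $d/dx$ by a dot. The transverse metric becomes
$C^2|dy|^2$, where $y=x+i\varphi$ and $C=AL$ is the circumferential radius.
The quantity
\begin{equation}
D=1-\dot C/C=1-L'-\alpha L\phi'\label{D}
\end{equation}
is the deficit angle, divided by $2\pi$, of the cone tangent to the physical
transverse surface at the given radius.

If $X=0$, the exterior is a cone with $h$ and $\phi$ constant. If $X>0$, then
$d(e^{2m})/dx=2X$, and we choose the origin of $x$ so that $e^{2m}=2Xx$
outside. With the constants $\eta=Vh'/X$ and $\chi=V\phi'/X$,
Eq.~(\ref{con}) gives
\begin{equation}
\dot h=\frac{\eta}{2x},\quad\dot\phi=\frac{\chi}{2x},\quad
D=1-\frac{\eta^2+\chi^2+2\alpha\chi-1}{4x}.\label{ext}
\end{equation}
This is the known Kasner-type exterior~\cite{guimaraes} in conformal
coordinates.

\subsection{The Green function}

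Consider a wire at a point $y_0$ outside the core, with
\begin{equation}
\sqrt{-g}\,J^t=q_e\rho(y),\qquad\sqrt{-g}\,J^z=q_m\rho(y).
\end{equation}
Here $\rho=\ell^{-2}\rho_1((y-y_0)/\ell)$, where $\rho_1\ge0$ is bounded and
has compact support and unit integral. The shape $\rho_1$ is arbitrary, and
the thin limit is $\ell\to0$. The locally measured charge density and current
are given by $q_e=\lambda Ae^{m+h}$ and $q_m=IAe^{m-h}$, evaluated at $y_0$.
We write $\langle\cdots\rangle$ for the average with weight
$\rho(y_1)\rho(y_2)$, and define the proper geometric mean radius $a$ of the
wire by
\begin{equation}
\ln a=\big\langle\ln\big(C(y_0)|y_1-y_2|\big)\big\rangle .\label{a}
\end{equation}

Maxwell's equations for the potentials $-A_t$ and $A_z$ both take the form
$\partial_i(w\,\partial_i\Phi)=-4\pi q\rho$, with $i=x,\varphi$ and the
respective weights
\begin{equation}
w_e=Be^{2h},\qquad w_m=Be^{-2h}.\label{w}
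\end{equation}
For either weight, put $W=\dot w/2w=\kappa\dot\phi\pm\dot h$. Near the axis
$W$ and $\dot W$ are $O(r^2)$, by (\ref{eh}) and (\ref{ephi}). At infinity
they tend to zero, by (\ref{ext}). Thus $W\to0$ at both ends, and
$v=\dot W+W^2$ obeys $|v|\le M$ for some constant $M$.

The potential is $\Phi=2q\int{\cal G}\rho$, where
\begin{equation}
{\cal G}(y_1,y_2)=g_0+2\sum_{n\ge1}g_n(x_1,x_2)\cos n\theta ,
\end{equation}
$\theta=\varphi_1-\varphi_2$, and $g_n$ is the Green function of the equation
\begin{equation}
-\frac{d}{dx}(w\dot u)+n^2wu=0 .\label{mode}
\end{equation}
Since the axis carries no charge or current,
$g_0=-\int^{\max(x_1,x_2)}dx/w$. Since there is no applied field, the other
modes must decay at both ends.

Because $W\to0$, the Poincar\'e--Perron theorem~\cite{coppel} provides, at
each end, two solutions with $\dot u/u\to\pm n$. Let $u_-$ have
$\dot u/u\to n$ at $-\infty$, and let $u_+$ have $\dot u/u\to-n$ at
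$+\infty$. The identity
\begin{equation}
\frac{d}{dx}(wu\dot u)=w(\dot u^2+n^2u^2)\label{mono}
\end{equation}
shows that $u_-\dot u_->0>u_+\dot u_+$ everywhere. Hence
\begin{equation}
\Lambda_n=\dot u_-/u_->0,\qquad k_n=-\dot u_+/u_+>0 .
\end{equation}
The function $g_n$ is a constant multiple of $u_-(x_<)u_+(x_>)$, with
$wg_n(x,x)=1/(\Lambda_n+k_n)$. Therefore
\begin{equation}
f_n\equiv w\frac{d}{dx}g_n(x,x)=\frac{\Lambda_n-k_n}{\Lambda_n+k_n}.
\label{f}
\end{equation}

To isolate the singularity of ${\cal G}$, note that
$\Gamma_n=\sqrt{w_1w_2}\,g_n$, with $w_i=w(x_i)$, is the decaying Green
function of $-\partial_x^2+n^2+v$. It satisfies the integral equation
\begin{equation}
\Gamma_n=\Gamma_n^0-\Gamma_n^0\,v\,\Gamma_n,\qquad
\Gamma_n^0=\frac{e^{-n|x_1-x_2|}}{2n}.
\end{equation}
Now $\int\Gamma^0_n\,dx=n^{-2}$ and $\int|\partial_x\Gamma_n^0|dx=n^{-1}$.
For $n^2\ge2M$ it follows first that $|\Gamma_n|\le1/n$, and then that
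\begin{equation}
|\Gamma_n-\Gamma_n^0|\le\frac{M}{n^3},\qquad
|\partial_{x_i}(\Gamma_n-\Gamma_n^0)|\le\frac{M}{n^2}.\label{est}
\end{equation}
Each difference is continuously differentiable, and by (\ref{est}) so is
$\sum(\Gamma_n-\Gamma_n^0)\cos n\theta$. The same holds for
$g_0+|x_1-x_2|/(2\sqrt{w_1w_2})$, in which the jumps of the derivatives
cancel. The subtracted terms sum to
\[
-\frac{|x_1-x_2|}{2}+2\sum_{n\ge1}\Gamma_n^0\cos n\theta
=-\ln\left|2\sinh\frac{y_1-y_2}{2}\right| .
\]
We conclude that, near coincidence,
\begin{equation}
{\cal G}=-\frac{\ln|y_1-y_2|}{\sqrt{w_1w_2}}+H(y_1,y_2),\label{split}
\end{equation}
where $H$ is continuously differentiable and
\begin{equation}
H(y,y)=-\int^x\frac{dx}{w}+\sum_{n\ge1}\left[2g_n(x,x)-\frac1{nw}\right].
\label{H}
\end{equation}
This series may be differentiated term by term. The self-energy per unit
coordinate length is thus
\begin{equation}
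q^2\langle{\cal G}\rangle=q^2\left[\frac1w\ln\frac Ca+H(y_0,y_0)\right]+o(1).
\end{equation}

\subsection{The electric and magnetic forces}

The Lorentz force density $F_{\mu\nu}J^\nu$ is large inside a thin wire, so
we must specify how it is summed. As in the theory of extended
bodies~\cite{harte}, we project it on an approximate translation. The
transverse vector field with complex component
\begin{equation}
\xi^y=\frac{1-[1-D(y_0)](y-y_0)}{C(y_0)}\label{xi}
\end{equation}
equals the outward unit vector at $y_0$. Its covariant derivative in the
metric $C^2|dy|^2$ vanishes there, since the Christoffel symbol is
$\dot C/C=1-D$. The radial self-force per unit proper length is
\begin{equation}
F=\frac{1}{(A^2e^{2m})_{y_0}}\int\sqrt{-g}\,\xi^\mu F_{\mu\nu}J^\nu\,
dx\,d\varphi .\label{Fdef}
\end{equation}

This is the force which enters the equilibrium of the wire. Indeed, let
$t^{\mu\nu}$ be the stress-energy tensor of its material, whose divergence is
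the sum of the Lorentz and holding force densities. Contract this equation
with $\xi$ and integrate by parts. The transverse stresses are multiplied by
$\nabla\xi=O(\ell)$. If the integrals of $|t^{\mu\nu}|$ over the section are
$o(1/\ell)$, we obtain
\begin{equation}
F_{hold}+F=\frac{U_w}{C}\frac{d\ln(Ae^{m-h})}{dx}
+\frac{T_w}{C}\frac{d\ln(Ae^{m+h})}{dx}
\end{equation}
up to $o(1)$. Here $U_w$ and $T_w$ are the energy per unit length and the
tension of the material, and the right-hand side is its ordinary weight.

As ${\cal G}$ is symmetric, the integral in (\ref{Fdef}) equals
$-q_e^2\langle{\cal L}_\xi{\cal G}\rangle$ for the charge and
$+q_m^2\langle{\cal L}_\xi{\cal G}\rangle$ for the current, where
${\cal L}_\xi$ acts on both points. From (\ref{xi}),
${\cal L}_\xi\ln|y_1-y_2|=-(1-D)/C$, evaluated at $y_0$. Equations (\ref{a}),
(\ref{f}), (\ref{split}) and (\ref{H}) then give
\begin{eqnarray*}
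Cw\langle{\cal L}_\xi{\cal G}\rangle&=&(1-D)-2W\ln\frac Ca-1\\
&&+\,2\sum_{n\ge1}\left(f_n+\frac Wn\right)+o(1).
\end{eqnarray*}
The error consists of $O(\ell\ln\ell)$ from the singular part and of the
variation of $\partial H$ across the wire. Dropping these terms, which vanish
with $\ell$, we arrive at our main result:
\begin{eqnarray}
F_{ele}&=&\frac{\lambda^2}{BC}\big(D+S[w_e]\big),\label{Fe}\\
F_{mag}&=&-\frac{I^2}{BC}\big(D+S[w_m]\big),\label{Fm}
\end{eqnarray}
where
\begin{equation}
S[w]=2W\ln\frac Ca-2\sum_{n\ge1}
\left(\frac{\Lambda_n-k_n}{\Lambda_n+k_n}+\frac Wn\right).\label{S}
\end{equation}
A positive force is repulsive. By (\ref{est}), the terms of the series are
$O(n^{-2})$ uniformly in $x$. No expansion in $G$ has been made, and the
shape of the wire enters only through $a$.

For $B=1$ and $\epsilon=\tau$ the weights are constant and $S=0$. This is the
case covered by the method of Refs.~\cite{grats,multi}. On a cone,
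$C=\beta R$ and $D=1-\beta$, which is the result of Ref.~\cite{bezerra}.
Inserting instead $r=R$, $L=\beta R$ and the linearized factor
$A^2=1+8G_0\mu\alpha^2\ln(R/R_c)$, we recover (\ref{old}), apart from a factor
$1/A$ due to our use of proper units. The pole of (\ref{old}) is just the
zero of this truncated $A^2$. The exact forces are finite at every exterior
point, so {\it there is no forbidden region}.

Nor do the forces return to their Einstein values at infinity. If $X>0$ and
$x\to\infty$, Eq.~(\ref{ext}) gives $D\to1$ and $W\ln C\to0$. Also
$\Lambda_n,k_n\to n$, so the series in (\ref{S}) tends to zero by dominated
convergence. Hence, at fixed $a$,
\begin{equation}
D+S\to1,
\end{equation}
whatever the mass of the string, instead of the value $1-\beta$ of a cone.

\subsection{Comparison of the two forces}

If $u$ solves (\ref{mode}) with weight $w$, then $\hat u=w\dot u$ solves it
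with weight $1/w$. This is the radial form of the duality of Keller and
Dykhne for planar conductors~\cite{keller}. The logarithmic derivative of
$\hat u$ is $n^2u/\dot u$, so the conditions at both ends are preserved.
Under $w\to1/w$ we therefore have
\begin{equation}
\Lambda_n\to n^2/\Lambda_n,\quad k_n\to n^2/k_n,\quad W\to-W .
\end{equation}
Every term of (\ref{S}) changes sign, so that $S[1/w]=-S[w]$. For $B=1$ we
have $w_m=1/w_e$. Thus {\it in every metric theory, and for every core,}
\begin{equation}
\frac{F_{ele}}{\lambda^2}-\frac{F_{mag}}{I^2}=\frac{2D}{C}.\label{sum}
\end{equation}
Each force depends on the thickness of the wire and on the interior of the
string, but this combination depends only on the geometry at the wire.

We return to general $B$ and ask how much the core matters. Let $w$ and
$\tilde w$ be two weights with the same exterior $x\ge x_c$. They have the
same $u_+$ there, which we normalize by $u_+(x_c)=1$. If $u_-$ and
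$\tilde u_-$ are given the same Wronskian with $u_+$, they differ outside by
a multiple of $u_+$. Hence $g_n-\tilde g_n$ is a multiple of
$u_+(x_1)u_+(x_2)$, and the coefficient is fixed by setting $x_1=x_2=x_c$.
With $j_n=-wu_+\dot u_+>0$, we find
\begin{equation}
S[w]-S[\tilde w]=4\sum_{n\ge1}b_n\frac{j_n(x)}{j_n(x_c)},\label{diff}
\end{equation}
where
\begin{equation}
b_n=\left[\frac{k_n}{k_n+\Lambda_n}-\frac{k_n}{k_n+\tilde\Lambda_n}
\right]_{x_c},\qquad|b_n|<1 .\label{b}
\end{equation}
Equation (\ref{mono}) implies $dj_n/dx\le-2nj_n$, so that
\begin{equation}
j_n(x)\le j_n(x_c)\,e^{-2n(x-x_c)}.\label{decay}
\end{equation}
Summing, we obtain a bound valid for any two cores:
\begin{equation}
\big|S[w]-S[\tilde w]\big|<\frac{4}{e^{2(x-x_c)}-1}.\label{bound}
\end{equation}
In a weak field the right-hand side is about $4r_c^2/(r^2-r_c^2)$.

This makes the forces explicit when $\kappa$ is constant, which includes all
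metric theories. For $X>0$, Eq.~(\ref{ext}) gives $w\propto x^p$, with
$p=\kappa\chi+\eta$ for the charge and $p=\kappa\chi-\eta$ for the current.
Put $\nu=|p-1|/2$. The exterior solutions of (\ref{mode}) are
$u_+\propto x^{(1-p)/2}{\rm K}_\nu(nx)$ and
$\tilde u_-=x^{(1-p)/2}{\rm I}_\nu(nx)$. The power series of $\tilde u_-$
shows that $\tilde\Lambda_n>0$, which is all that was used in
(\ref{diff})--(\ref{bound}). Therefore
\begin{eqnarray}
S&=&\frac px\ln\frac Ca-\sum_{n\ge1}\Big\{2x^p\frac{d}{dx}
\big[x^{1-p}{\rm I}_\nu(nx){\rm K}_\nu(nx)\big]\nonumber\\
&&\qquad\qquad\qquad+\frac{p}{nx}\Big\}+S_{core},\label{bessel}
\end{eqnarray}
where $S_{core}$ is given by (\ref{diff}) and obeys (\ref{bound}).

Self-forces are known to depend on the interior of a central
body~\cite{allen,khus,drivas}. Here the dependence, although small,
determines the weight completely. Suppose that $S[w]=S[\tilde w]$ for all
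large $x$, and let $n$ be the first index with $b_n\ne0$. Since $k_n\to n$
and $W\to0$, its term in (\ref{diff}) has size $e^{-2nx+o(x)}$. By
(\ref{decay}), the later terms sum to $O(e^{-2(n+1)x})$ and cannot cancel it.
Thus all $b_n$ vanish, and $\Lambda_n(x_c)=\tilde\Lambda_n(x_c)$ for every
$n$.

In the coordinate $e^{y-x_c}$ the core is the unit disc, and the numbers
$w\Lambda_n|_{x_c}$ are the nonzero eigenvalues of the Dirichlet-to-Neumann
map of $\partial_i(w\,\partial_i\Phi)=0$. Astala and
P\"aiv\"arinta~\cite{astala} proved that this map determines any measurable
$w$ on the disc which is bounded above and away from zero. Hence
$w=\tilde w$. {\it Given the exterior, the electric self-force determines
$w_e(x)$ inside the core, and the magnetic one determines $w_m(x)$.}

We can now decide when the proportionality in (\ref{old}) holds. Assume that
$F_{ele}/\lambda^2+F_{mag}/I^2\to0$ as $\ell\to0$ at every exterior point.
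The coefficient of $\ln a$ must vanish, so $\dot h=0$ outside. A constant
rescaling of $w_m$, which leaves $S$ unchanged, then makes it equal to $w_e$
outside. By the preceding result they are equal everywhere, and $h$ is
constant. The converse is immediate from (\ref{w}). Therefore, {\it for any
couplings $A$ and $B$,}
\begin{equation}
F_{mag}\equiv-\frac{I^2}{\lambda^2}F_{ele}
\quad\Longleftrightarrow\quad\epsilon\equiv\tau .\label{iff}
\end{equation}

\subsection{The sign of the force}

The sign of $D$ follows from the nonlinear field equations. Let $\sigma$ be
the value of $\alpha$ at the wire, regarded as a constant, and define
\[
Q=L'+2Lm'+\sigma L\phi'=e^{-2m}(e^{2m}L'+2Vm'+\sigma V\phi').
\]
Equations (\ref{em}), (\ref{ephi}) and (\ref{eL}) give
\[
Q'=-2m'Q+8\pi GLp_r-4\pi GL(1-\sigma\alpha){\cal T}.
\]
We eliminate $p_r$ with (\ref{con}), which cancels the terms in $m'L'$, and
integrate from the axis, where $Q=1$. At the wire $D=1-Q+2Lm'$, so that
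\begin{eqnarray}
D&=&2Lm'+\int_0^rL\big[4\pi G(1-\sigma\alpha){\cal T}+h'^2\nonumber\\
&&\qquad+(\phi'+\sigma m')^2+(3-\sigma^2)m'^2\big]dr .\label{id}
\end{eqnarray}
This is a scalar-tensor counterpart of Garfinkle's relation between deficit
angle and mass~\cite{garfinkle}.

Suppose that $\alpha^2\le1$ along the solution and that ${\cal T}\ge0$. By
(\ref{Xpos}), every term of (\ref{id}) is then non-negative at an exterior
point. If $D=0$ there, $m'$, $h'$ and $\phi'$ vanish in the core. Then
$\alpha{\cal T}=0$ by (\ref{ephi}), and $(1-\sigma\alpha){\cal T}=0$, so
${\cal T}=0$. Equations (\ref{em}), (\ref{eh}) and (\ref{con}) now show that
there is no matter at all. Thus $D>0$ outside any actual string. Together
with (\ref{sum}), this proves that {\it for $B=1$, $\alpha^2\le1$ and
${\cal T}\ge0$,}
\begin{equation}
\frac{F_{ele}}{\lambda^2}>\frac{F_{mag}}{I^2}\label{ineq}
\end{equation}
{\it at every exterior point. If the string is also boost invariant, the
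electric force is everywhere repulsive and the magnetic force everywhere
attractive.} For such a string ${\cal T}\ge0$ follows from the dominant
energy condition.

To see that the threshold is sharp, take $B=1$ and a constant $\alpha$ with
$\alpha^2>1$. Let $\delta=\delta_0s(r)$, where $\delta_0>0$ is small and $s$
is smooth, even, and nondecreasing for $r\ge0$, with $s(0)=0$ and $s=1$ for
$r\ge r_c$. Define
\begin{eqnarray}
V&=&\int_0^r(1-\delta)\,dr,\qquad V\phi'=\alpha\delta,\qquad h=0,\nonumber\\
Vm'&=&\tfrac13\left[1-\delta-\sqrt{(1-\delta)^2-3\alpha^2\delta^2}\right],
\label{family}
\end{eqnarray}
and $L=Ve^{-2m}$. Substitution shows that (\ref{em})--(\ref{con}) hold
exactly, with $p_r=0$ and
\[
{\cal T}=\frac{\delta'}{4\pi GV},\quad
p_\varphi=\frac{(Vm')'}{4\pi GV},\quad
\epsilon=\tau=\frac{{\cal T}+p_\varphi}{2}.
\]
Since $Vm'=\frac12\alpha^2\delta^2+O(\delta^3)$ is analytic in $\delta$, we
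have $0\le p_\varphi\le{\cal T}$ for small $\delta_0$. The core is thus
regular and obeys the dominant energy condition. At its surface
$m=O(\delta_0^2)$, and (\ref{D}) gives
\begin{eqnarray}
D_c&=&1-e^{-2m}(1-\delta_0-2X+\alpha^2\delta_0)\nonumber\\
&=&(1-\alpha^2)\delta_0+O(\delta_0^2)<0 .
\end{eqnarray}
So {\it for every constant $\alpha^2>1$ there are strings near which both
forces are inverted.}

Outside these strings $D=1-x_*/x$ and $C\propto x^{x_*}$, where
$x_*=(\chi^2+2\alpha\chi-1)/4$ and $\chi=\alpha\delta_0/X$. The forces change
sign exactly once, at the radius $C_*$ given by
\begin{equation}
\ln\frac{C_*}{C(x_c)}=x_*\ln(1-D_c)
=\frac{\alpha^2-1}{\alpha^2\delta_0}\,[1+O(\delta_0)].\label{zero}
\end{equation}
To leading order $\delta_0=4G_0\mu$, and this logarithm is twice the value of
$\ln(R/R_c)$ at the zero of (\ref{old}).

\section{Conclusions}

Equations (\ref{Fe})--(\ref{S}) give the self-forces on a thin wire outside a
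static scalar-tensor string, with no restriction on the strength of the
field or on the equation of state of the core. For metric theories and for
exponential dilaton-photon couplings, they reduce to the Bessel series
(\ref{bessel}), with a core contribution bounded by (\ref{bound}). We have
assumed a test wire, an open transverse space and an electromagnetically
inert core of finite radius.

The result of Ref.~\cite{costa} is recovered by inserting the linearized
metric, but the exact solution changes its consequences. The forbidden region
disappears. For boost-invariant strings with dominant energy in a metric
theory, an inversion requires $\alpha^2>1$. In Brans--Dicke theory, where
$\alpha^2=1/(2\omega+3)$, this means $\omega<-1$, far outside the range
allowed by solar-system tests~\cite{cassini}.

Finally, the dilaton does not imitate a difference between energy and
tension. By (\ref{iff}), a comparison of a charged wire with a
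current-carrying one distinguishes the two effects: the forces remain
proportional for any dilaton couplings when $\epsilon=\tau$, and cease to be
so when $\epsilon\ne\tau$ in any part of the core. In a metric theory, the
relation which survives in all cases is the sum rule (\ref{sum}).

\end{document}
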